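\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\corr}{cor}
\DeclareMathOperator{\cov}{cov}

\title{A Short Proof of Intermittency and Aging\\ for the Symbiotic Branching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intermittency and aging theorems of Aurzada and D\"oring for the symbiotic
branching model are reproved in full generality by direct estimates on one
convolution equation. No particle duality, Tauberian theorem or renewal theorem
is used. For positive correlations, a single inequality excludes aging in the
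subcritical, critical and supercritical regimes. It holds uniformly in the age
of the system, without symmetry or decay assumptions on the migration.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60K35; secondary 60J55.\\
\emph{Keywords:} Aging, Intermittency, Local Times, Symbiotic Branching Model.

\section{Introduction}

The symbiotic branching model of Etheridge and Fleischmann \cite{EF04} describes
two migrating populations, each branching at a rate proportional to the local
size of the other. On $\Z^d$ it is given by
\begin{equation}\label{sbm}
\begin{aligned}
du(t,i)&=\sum_{j}a(i,j)(u(t,j)-u(t,i))\,dt+\sqrt{\kappa u(t,i)v(t,i)}\,dW^1_t(i),\\
dv(t,i)&=\sum_{j}a(i,j)(v(t,j)-v(t,i))\,dt+\sqrt{\kappa u(t,i)v(t,i)}\,dW^2_t(i).
\end{aligned}
\end{equation}
Here $\kappa>0$, the standard Brownian motions $W^1(i)$ and $W^2(i)$ have
correlation $\varrho\in[-1,1]$, and the pairs at different sites are independent.
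Of the migration rates we require only
\[
a(i,j)=a(0,j-i)\ge0,\qquad \sum_j a(i,j)=1.
\]

\begin{example}
Independent noises give the mutually catalytic model of \cite{DP98}. Taking
$\varrho=1$ and $u=v$ gives the parabolic Anderson model with Brownian potential,
and taking $\varrho=-1$ and $u+v\equiv1$ gives the stepping stone model.
\end{example}

We use the Liggett--Spitzer state space of \cite{CDG04,AD11}. Choose a summable
weight $w>0$ and a constant $K$ with $\sum_i w(i)a(i,j)\le Kw(j)$ for all $j$.
Let $E$ consist of the functions $h\ge0$ with $\|h\|=\sum_i w(i)|h(i)|<\infty$.
Throughout, $(u,v)$ is any weak solution of \eqref{sbm} with continuous paths in
$(E,\|\cdot\|)^2$ and with
\[
u_0=v_0\equiv1.
\]
For existence see Proposition 1.1 of \cite{AD11}. Uniqueness plays no role below.

Aurzada and D\"oring \cite{AD11} proved two main theorems on this system. The
first decides when second moments grow exponentially, extending a criterion known
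for the parabolic Anderson model (see \cite{CM94,GdH07}). The second identifies
the limits of two-time correlations, continuing the work of Dembo and Deuschel
\cite{DD07}. Both proofs begin with the two-type particle dual of \cite{EF04},
which leads to exponential moments of a local time. Intermittency is then obtained
from subadditivity and the Laplace transform of a convolution series. For aging,
the asymptotics of the exponential moments are found by Tauberian theorems and
inserted into the correlation, one regime at a time. D\"oring and Savov
\cite{DS10} later simplified and sharpened the analysis of positive exponential
moments by means of renewal theorems. Their note, the closest later work known to
us, treats neither negative exponents nor two-time correlations.

The aim here is to prove both theorems without these tools. Three observations
make this possible.
\begin{itemize}
\item The noise in \eqref{sbm} has variance proportional to $uv$, so It\^o's
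isometry gives a closed equation for $\E[uv]$. Its growth rate can be read off at
a maximum and at a minimum.
\item For $\varrho>0$, the unknown function $\E[uv]$ cancels from a bound on the
correlation. Its asymptotics, including the three critical cases, are therefore
not needed.
\item For $\varrho<0$ and recurrent migration, the equation is asymptotically
Abel's integral equation and is inverted by one convolution. In the borderline
case monotonicity suffices.
\end{itemize}

Several ingredients are borrowed. The convolution equation \eqref{ren} and, for
symmetric rates, the covariance formula \eqref{cov} appear in \cite{AD11}; both
are proved again below. The use of It\^o's isometry together with exponentially
weighted suprema follows the treatment of stochastic heat equations by Foondun and
Khoshnevisan \cite{FK09}, and the same exponential tilting is used in \cite{DS10}.
Convolving with $t^{\alpha-1}$ is Abel's classical device. The splitting
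\eqref{split} is modelled on the Dvoretzky--Erd\H{o}s estimate \cite{DE51} for the
non-return probability of planar random walk. What we add is the bound
\eqref{bound} and the observation that these elementary steps suffice for both
theorems. The supplementary propositions of \cite{AD11} and the sharper moment
asymptotics of \cite{DS10} are neither used nor reproved.

Section \ref{results} contains the statements. In Section \ref{proofs} we compute
second moments (Section \ref{moments}), prove two estimates for the convolution
equation (Section \ref{local}), and deduce the theorems (Section \ref{main}).

\section{Results}\label{results}

\subsection{Intermittency}

Let $p_t(i,j)$ be the transition probabilities of the random walk with rates
$a(i,j)$. Let $\bar X$ be the difference of two independent copies started at the
same site, and put
\[
f(t)=\P[\bar X_t=0]=\sum_i p_t(0,i)^2,\qquad F(t)=\int_0^t f(r)\,dr,\qquad
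\bar G_\infty=F(\infty)\in(0,\infty].
\]
The solution is called (weakly) intermittent when the Lyapunov exponent
\[
\gamma_2=\lim_{t\to\infty}\frac1t\log\E[u(t,k)^2]
\]
is positive. The following is Theorem 2.1 of \cite{AD11} (numbers refer to the
arXiv version), with the convention $1/\infty=0$.

\begin{thm}[Weak Intermittency]\label{int}
The exponent $\gamma_2$ exists, and $\gamma_2>0$ if and only if
\[
\kappa\varrho>\frac1{\bar G_\infty}.
\]
In that case $\gamma_2$ is the unique $\lambda>0$ with
$\kappa\varrho\int_0^\infty e^{-\lambda r}f(r)\,dr=1$.
\end{thm}

The proof gives the same criterion for exponential growth of $\E[v(t,k)^2]$ and
of $\E[u(t,k)v(t,k)]$.

\subsection{Aging}

For $t>0$ and $s\ge0$ write
\[
R(t,s)=\corr[u(t,k),u(t+s,k)].
\]
In the terminology of \cite{DD07}, the system ages if the limit of $R(t,s)$ is
sensitive to the way in which $t$ and $s$ tend to infinity. The following is
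Theorem 2.4 of \cite{AD11}.

\begin{thm}[Aging]\label{age}
Suppose that $a(i,j)=a(j,i)$ and that $f(t)\sim ct^{-\alpha}$ as $t\to\infty$,
with $c,\alpha>0$. Let $t,s\to\infty$.
\begin{itemize}
\item[i)] If $\varrho>0$ or $\alpha>1$, then $R(t,s)\to0$, so there is no aging.
\item[ii)] If $\varrho\le0$, $\alpha=1$ and $\log s/\log t\to b\in[0,\infty)$, then
$R(t,s)\to(1-b)_+$.
\item[iii)] If $\varrho\le0$, $\alpha<1$ and $s/t\to b\in(0,\infty)$, then
\[
R(t,s)\to
\begin{cases}
\dfrac{(1+b/2)^{1-\alpha}-(b/2)^{1-\alpha}}{(1+b)^{(1-\alpha)/2}}&:\varrho=0,\\[3ex]
\dfrac{\int_0^1(2r+b)^{-\alpha}(1-r)^{\alpha-1}\,dr}
{2^{-\alpha}\Gamma(\alpha)\Gamma(1-\alpha)}&:\varrho<0.
\end{cases}
\]
\end{itemize}
\end{thm}

For simple random walk $\alpha=d/2$, so aging occurs exactly when $\varrho\le0$
and $d\le2$. Part i) comes from a stronger statement, in which both hypotheses on
the migration are dropped.

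\begin{prop}\label{noage}
If $\varrho>0$ or $\bar G_\infty<\infty$, then $\sup_{t>0}|R(t,s)|\to0$ as
$s\to\infty$. For $\varrho>0$ and all $t,s>0$,
\begin{equation}\label{bound}
R(t,s)^2\le\frac1{F(s)}\,\min\Big\{\frac1{\kappa\varrho},\ \int_s^\infty f(r)\,dr\Big\}.
\end{equation}
\end{prop}

\section{Proofs}\label{proofs}

\subsection{Second Moments of Symbiotic Branching}\label{moments}

The function $f$ takes values in $(0,1]$. It is non-increasing, because
convolution with a probability distribution is a contraction of $\ell^2(\Z^d)$.
Set
\[
\theta=\kappa\varrho,\qquad L_t=\int_0^t1_{\{\bar X_r=0\}}\,dr,\qquad
g(t)=\E[e^{\theta L_t}],\qquad V=f*g,
\]
where $(f*g)(t)=\int_0^tf(r)g(t-r)\,dr$. As in the usual proof of the
Feynman--Kac formula, take expectations in the pathwise identity
$e^{\theta L_t}=1+\theta\int_0^t1_{\{\bar X_r=0\}}e^{\theta(L_t-L_r)}\,dr$ and apply
the Markov property at time $r$. This gives
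\begin{equation}\label{ren}
g=1+\theta\,f*g=1+\theta V.
\end{equation}
By its definition, $g$ is continuous and positive with $g(0)=1$. It is
non-decreasing for $\theta\ge0$ and non-increasing for $\theta\le0$. Hence $V$,
which equals $(g-1)/\theta$ for $\theta\neq0$ and $F$ for $\theta=0$, is always
non-decreasing.

\begin{lem}\label{mom}
For all $k\in\Z^d$ and $t,s\ge0$ we have $\E[u(t,k)]=1$, $\E[u(t,k)v(t,k)]=g(t)$ and
\begin{equation}\label{cov}
\cov[u(t,k),u(t+s,k)]=\kappa\int_0^t\sum_i p_r(k,i)p_{r+s}(k,i)\,g(t-r)\,dr.
\end{equation}
In particular, $u(t,k)$ has variance $\kappa V(t)$. The same holds for $v$.
\end{lem}

\begin{proof}
The expansion $p_t=e^{-t}\sum_n t^na^n/n!$ gives
\begin{equation}\label{weight}
\sum_k w(k)p_t(k,i)\le e^{Kt}w(i).
\end{equation}
Fix $t$ and $k$. For $0\le r\le t$ we have the usual mild form
\begin{equation}\label{mild}
\sum_i p_{t-r}(k,i)u(r,i)
=1+\sum_i\int_0^r p_{t-x}(k,i)\sqrt{\kappa u(x,i)v(x,i)}\,dW^1_x(i),
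\end{equation}
and likewise for $v$ with $W^2$. To see this, apply the product rule to each term
on the left. Since $p_{t-x}(k,i)\le e^{Kt}w(i)/w(k)$, the drift terms are
absolutely summable, and they cancel by the forward equation. The quadratic
variations sum to at most a constant times $\int_0^t\|u_x\|\|v_x\|\,dx<\infty$.
Thus \eqref{mild} is a continuous local martingale with terminal value $u(t,k)$.

Next we check square integrability. For a function $m(t,k)$ put
\[
Qm(t,k)=\int_0^t\sum_i p_{t-r}(k,i)^2\,m(r,i)\,dr,\qquad
|m|_t=\sum_k w(k)^2|m(t,k)|.
\]
Squaring \eqref{weight} shows that
\begin{equation}\label{Q}
|Qm|_t\le e^{2Kt}\int_0^t|m|_r\,dr.
\end{equation}
Let $\tau_n$ be the first time at which $\|u_t\|+\|v_t\|\ge n$, and let
$m_n(t,k)=\E[u(t,k)v(t,k);\,t<\tau_n]$, so that $|m_n|_t\le n^2$. Using
$uv\le(u^2+v^2)/2$ and It\^o's isometry for \eqref{mild} stopped at $\tau_n$, we get
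$m_n\le1+\kappa Qm_n$. By \eqref{Q} and Gronwall's inequality, $|m_n|_t$ is locally
bounded in $t$, uniformly in $n$. Monotone convergence extends this bound to
$m(t,k)=\E[u(t,k)v(t,k)]$. Therefore $Qm$ is finite, and \eqref{mild} and its
analogue for $v$ are square integrable martingales with mean $1$.

It\^o's isometry for the product of these two martingales now reads
\[
m=1+\theta\,Qm.
\]
By \eqref{ren}, the function $(t,k)\mapsto g(t)$ solves the same equation. Hence
$|m-g|_t=0$, again by \eqref{Q} and Gronwall's inequality. Finally, It\^o's isometry
for the representations \eqref{mild} of $u(t,k)$ and $u(t+s,k)$ gives \eqref{cov}.
\end{proof}

\subsection{Two Estimates for Exponential Moments of Local Times}\label{local}

\subsubsection{The Case $\theta>0$}

For $\lambda>0$ let $\varphi(\lambda)=\theta\int_0^\infty e^{-\lambda r}f(r)\,dr$.
This function is continuous and decreases strictly from
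$\varphi(0+)=\theta\bar G_\infty$ to $0$.

\begin{lem}\label{pos}
If $\theta>0$, then
$\lim_{t\to\infty}\frac1t\log g(t)=\inf\{\lambda>0:\varphi(\lambda)<1\}$.
\end{lem}

\begin{proof}
Fix $\lambda>0$. By \eqref{ren}, the positive continuous function
$z(t)=e^{-\lambda t}g(t)$ satisfies
\begin{equation}\label{tilt}
z(t)=e^{-\lambda t}+\theta\int_0^te^{-\lambda r}f(r)z(t-r)\,dr.
\end{equation}
If $\varphi(\lambda)<1$, the maximum $M$ of $z$ on $[0,t]$ obeys
$M\le1+\varphi(\lambda)M$. Thus $g(t)\le e^{\lambda t}/(1-\varphi(\lambda))$.

If $\varphi(\lambda)>1$, choose $T$ with $\theta\int_0^Te^{-\lambda r}f(r)\,dr>1$,
and let $t_0$ minimize $z$ on $[0,t]$. Then $t_0<T$, since otherwise \eqref{tilt}
would give $z(t_0)>z(t_0)$. As $g\ge1$, it follows that
$z(t)\ge z(t_0)\ge e^{-\lambda T}$, that is, $g(t)\ge e^{\lambda(t-T)}$.

These two bounds and $g\ge1$ prove the lemma.
\end{proof}

\subsubsection{The Case $\theta<0$}

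For any $\theta$ and for $h\ge0$ define
\[
C(t,h)=\int_0^tf(r+h)g(t-r)\,dr,\qquad D(t,h)=F(t+h)-F(h).
\]
Since $f$ is non-increasing, $C(t,h)\le C(t,0)=V(t)$ and $D(t,h)\le D(t,0)=F(t)$.

\begin{lem}\label{neg}
Let $\theta=-\beta<0$ and $f(t)\sim ct^{-\alpha}$ with $0<\alpha\le1$. Then, as
$t\to\infty$, $\beta V(t)\to1$ and the following hold.
\begin{itemize}
\item[i)] If $\alpha=1$, then $\beta C(t,h)=D(t,h)/F(t)+o(1)$, uniformly in $h\ge0$.
\item[ii)] If $\alpha<1$, then $\int_0^tg(r)\,dr\sim t^\alpha/(\alpha\beta cB)$,
where $B=\Gamma(\alpha)\Gamma(1-\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
As $g$ is non-increasing, \eqref{ren} gives $\beta g(t)F(t)\le\beta V(t)=1-g(t)\le1$.
Since $F(t)\to\infty$, we obtain $g(t)\to0$ and $\beta V(t)\to1$.

i) Splitting the integral at $r=t/2$ and using monotonicity of $f$ and $g$, we find
\begin{equation}\label{split}
g(t)D(t,h)\le C(t,h)\le g(t/2)D(t,h)+f(t/2)\int_0^{t/2}g(r)\,dr.
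\end{equation}
The last term tends to zero, because $tf(t)$ is bounded and $g(t)\to0$. For $h=0$
this yields
\[
\beta g(t)F(t)\le1\le\beta g(t/2)F(t)+o(1).
\]
Since $F(t)\sim c\log t\sim F(t/2)$, both $\beta g(t)F(t)$ and $\beta g(t/2)F(t)$
tend to $1$. Inserting this into \eqref{split} and using $D(t,h)\le F(t)$ proves i).

ii) Let $\psi(t)=t^{\alpha-1}$. The functions $r^\alpha f(r)$ and $V$ are bounded.
Hence $\psi*f$ is bounded, and dominated convergence gives
\begin{align*}
(\psi*f)(t)&=\int_0^1(1-x)^{\alpha-1}t^\alpha f(tx)\,dx
\to c\int_0^1(1-x)^{\alpha-1}x^{-\alpha}\,dx=cB,\\
(\psi*V)(t)&=t^\alpha\int_0^1(1-x)^{\alpha-1}V(tx)\,dx\sim\frac{t^\alpha}{\alpha\beta}.
\end{align*}
Now $\psi*V=(\psi*f)*g$ and $0\le g\le1$. By the first line, for every
$\varepsilon>0$ there is thus a constant $K_\varepsilon$ such that, for all $t$,
\[
\Big|(\psi*V)(t)-cB\int_0^tg(r)\,dr\Big|\le\varepsilon\int_0^tg(r)\,dr+K_\varepsilon.
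\]
Comparison with the second line proves ii).
\end{proof}

\subsection{Proofs of the Main Results}\label{main}

\begin{proof}[Proof of Theorem \ref{int}]
By Lemma \ref{mom}, $\E[u(t,k)^2]=1+\kappa V(t)$. If $\varrho\le0$, then $g\le1$ and
$0\le V(t)\le t$, so $\gamma_2=0$. If $\varrho>0$, then \eqref{ren} gives
$g\le1+\kappa V\le g/\varrho$. By Lemma \ref{pos}, $\gamma_2$ exists and equals
$\inf\{\lambda>0:\varphi(\lambda)<1\}$. This is positive exactly when
$\varphi(0+)=\kappa\varrho\bar G_\infty>1$, and it is then the unique root of
$\varphi=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noage}]
By the Cauchy--Schwarz inequality in $(r,i)$, the square of \eqref{cov} is at most
$\kappa^2V(t)C(t,s)$. Therefore
\[
R(t,s)^2\le\frac{C(t,s)}{V(t+s)}.
\]
If $\varrho>0$, then $g$ is non-decreasing, and so
\[
V(t+s)\ge g(t)F(s),\qquad C(t,s)\le g(t)\int_s^\infty f(r)\,dr,\qquad
C(t,s)\le V(t)\le\frac{g(t)}\theta.
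\]
The factor $g(t)$ cancels, leaving \eqref{bound}. As $s\to\infty$, either
$F(s)\to\infty$ or $\int_s^\infty f(r)\,dr\to0$, and in both cases the bound tends
to zero.

If $\varrho\le0$ and $\bar G_\infty<\infty$, then $g\le1$. For $s\ge1$ this gives
$R(t,s)^2\le V(1)^{-1}\int_s^\infty f(r)\,dr$, which tends to zero as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{age}]
Part i) follows from Proposition \ref{noage}, since $\alpha>1$ implies
$\bar G_\infty<\infty$. Let now $\alpha\le1$. For symmetric rates the sum in
\eqref{cov} equals $p_{2r+s}(k,k)=f(r+s/2)$, so that
\begin{equation}\label{R}
R(t,s)=\frac{C(t,s/2)}{\sqrt{V(t)V(t+s)}}.
\end{equation}

\emph{Step 1, $\varrho=0$:} Here $g\equiv1$, $C=D$ and $V=F$. For $\alpha<1$,
inserting $F(t)\sim ct^{1-\alpha}/(1-\alpha)$ into \eqref{R} gives the limit in iii).
For $\alpha=1$ we have $F(t)\sim c\log t$, and under the scaling of ii)
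\begin{equation}\label{log}
\frac{F(t+s)}{F(t)}\to\max\{1,b\},\qquad
\frac{D(t,s/2)}{F(t)}\to\max\{1,b\}-b=(1-b)_+.
\end{equation}
Hence $R(t,s)\to(1-b)_+/\sqrt{\max\{1,b\}}=(1-b)_+$.

\emph{Step 2, $\varrho<0$:} Put $\beta=-\theta$. By \eqref{R} and Lemma \ref{neg},
$R(t,s)\sim\beta C(t,s/2)$. For $\alpha=1$ the claim follows from Lemma \ref{neg} i)
and \eqref{log}. For $\alpha<1$ consider the measures
$\mu_t(dx)=\beta cB\,t^{1-\alpha}g(tx)\,dx$ on $[0,1]$. By Lemma \ref{neg} ii),
$\mu_t([0,x])\to x^\alpha/\alpha$ for every $x\in[0,1]$, so $\mu_t$ converges weakly
to $x^{\alpha-1}\,dx$. Since $s/t\to b>0$, the functions $t^\alpha f(t(1-x)+s/2)$
converge uniformly on $[0,1]$ to the continuous function $c(1-x+b/2)^{-\alpha}$.
Consequently
\[
\beta C(t,s/2)=\frac1{cB}\int_0^1t^\alpha f\big(t(1-x)+s/2\big)\,\mu_t(dx)
\to\frac1B\int_0^1(1-x+b/2)^{-\alpha}x^{\alpha-1}\,dx.
\]
With $r=1-x$ this is the limit in iii).
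\end{proof}

\begin{thebibliography}{GdH07}

\bibitem[AD11]{AD11} F. Aurzada and L. D\"oring. Intermittency and ageing for the
symbiotic branching model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{47} (2011), 376--394. arXiv:0905.1003.

\bibitem[CM94]{CM94} R. Carmona and S. Molchanov. Parabolic Anderson problem and
intermittency. \emph{Mem. Amer. Math. Soc.} \textbf{108} (1994), no. 518.

\bibitem[CDG04]{CDG04} J. T. Cox, D. A. Dawson and A. Greven. Mutually catalytic
super branching random walks: large finite systems and renormalization analysis.
\emph{Mem. Amer. Math. Soc.} \textbf{171} (2004), no. 809.

\bibitem[DP98]{DP98} D. A. Dawson and E. A. Perkins. Long-time behavior and
coexistence in a mutually catalytic branching model. \emph{Ann. Probab.}
\textbf{26} (1998), 1088--1138.

\bibitem[DD07]{DD07} A. Dembo and J.-D. Deuschel. Aging for interacting diffusion
processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{43} (2007),
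461--480.

\bibitem[DS10]{DS10} L. D\"oring and M. Savov. An application of renewal theorems
to exponential moments of local times. \emph{Electron. Commun. Probab.}
\textbf{15} (2010), 263--269. arXiv:1106.5692.

\bibitem[DE51]{DE51} A. Dvoretzky and P. Erd\H{o}s. Some problems on random walk in
space. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 353--367.

\bibitem[EF04]{EF04} A. M. Etheridge and K. Fleischmann. Compact interface property
for symbiotic branching. \emph{Stochastic Process. Appl.} \textbf{114} (2004),
127--160.

\bibitem[FK09]{FK09} M. Foondun and D. Khoshnevisan. Intermittence and nonlinear
parabolic stochastic partial differential equations. \emph{Electron. J. Probab.}
\textbf{14} (2009), 548--568.

\bibitem[GdH07]{GdH07} A. Greven and F. den Hollander. Phase transitions for the
long-time behavior of interacting diffusions. \emph{Ann. Probab.} \textbf{35}
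(2007), 1250--1306.

\end{thebibliography}
\end{document}
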